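\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pnl}{P_{n,\lambda}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Projections with scalar sum]{Classification and exactness of universal
$C^*$-algebras generated by $n$ projections with scalar sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $\pnl$ be the universal unital $C^*$-algebra of the relations
\begin{equation}\label{rel}
p_1+\dots+p_n=\lambda 1,\qquad p_i=p_i^*=p_i^2,
\end{equation}
and let $\Sigma_n$ be the set of real $\lambda$ for which it is non-zero.
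We assume throughout that $n\ge5$, which is the case when $\Sigma_n$ is
uncountable. Put
$$
\alpha_n=\frac{n-\sqrt{n^2-4n}}2,\qquad \beta_n=\frac{n+\sqrt{n^2-4n}}2,
\qquad \varphi(x)=1+\frac1{n-1-x}.
$$
Kruglyak, Rabanovich and Samoilenko \cite{KRS} proved that
$$
\Sigma_n=\Lambda_n\cup[\alpha_n,\beta_n]\cup(n-\Lambda_n),\qquad
\Lambda_n=\{\varphi^k(0),\ \varphi^k(1):k\ge0\},
$$
and that $\pnl$ is finite-dimensional for $\lambda$ outside the segment.

The algebras corresponding to the segment were studied by Shulman \cite{Sh}.
She showed that they fall into a continuum of isomorphism classes and
conjectured that $\pnl\cong P_{n,\mu}$ only for $\mu=\lambda$ and
$\mu=n-\lambda$. For $n>6$ she found a set of parameters, containing
$[5,n-5]$ if $n>10$, for which $\pnl$ is not exact, and deduced
non-nuclearity on the orbits of these parameters under the Coxeter functors.
At the end points she proved that $\pnl$ is not of type I. She left
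simplicity open for irrational $\lambda$ in
$[\alpha_n,\beta_n]\setminus[\alpha_{n-1},\beta_{n-1}]$. Later Rabanovich
\cite{Rab} proved that (\ref{rel}) is $*$-wild for every rational
$\lambda\in[2,3]$. Ozawa \cite[Appendix]{MR} represented (\ref{rel}) in the
hyperfinite II$_1$-factor for $\alpha_n<\lambda<\beta_n$, leaving the two end
points open.

Here these problems are solved for all values of the parameters.
\begin{itemize}
\item Shulman's conjecture is true. For $\lambda$ in the segment, the algebra
$\pnl$ also determines $n$ (Theorem \ref{class}).
\item At the end points $\pnl$ is a simple AF-algebra with a unique trace.
We identify it by computing its dimension group (Theorem \ref{AF}). For
instance, any five projections with sum $\frac{5-\sqrt5}{2}\,1$ generate one
and the same infinite-dimensional AF-algebra.
\item At every interior point $\pnl$ is neither exact nor simple
(Theorem \ref{inter}).
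\end{itemize}

Section 1 contains two general tools: a linearity property of ranks in
approximate finite-dimensional representations of (\ref{rel}), and a homotopy
invariance property of iterated Coxeter transformations. In Section 2 they are
applied to $\pnl$. As in the classification of irrational rotation algebras
\cite{PV,Rie}, we recover an irrational parameter from the range of a trace on
$K_0$. Since $\pnl$ may have many traces, we have to single out one such
range, and we do it by taking the centroid of a convex set.

\section{Tuples of projections}

All $C^*$-algebras other than ideals are unital, and a {\it trace} is a
tracial state. A {\it tuple} is an $n$-tuple of projections. We write
$\alpha,\beta$ for $\alpha_n,\beta_n$. These numbers are irrational, and
$$
\alpha+\beta=\alpha\beta=n,\qquad \frac1\alpha+\frac1\beta=1,\qquad
1<\alpha<2,\qquad \beta-\alpha>2 .
$$

\subsection{Tuples in matrix algebras}

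The {\it dimension vector} of a tuple $(P_i)$ in $M_N$ is
$d=(N,d_1,\dots,d_n)$, where $d_i=\rank P_i$. The tuples with a given
dimension vector form the manifold $X_d=\prod_i\Gr(d_i,\C^N)$.

Subspaces $V_1,\dots,V_n\subset\C^N$ are called {\it stable} if
$$
\frac1{\dim W}\sum_i\dim(V_i\cap W)<\frac1N\sum_i\dim V_i
$$
for all subspaces $0\ne W\ne\C^N$. For stable subspaces there is an inner
product in which the orthogonal projections onto the $V_i$ have scalar sum.
This is a theorem of Totaro and Klyachko; see \cite[Section 3]{Hu}. The
resulting tuple is irreducible, since for an invariant subspace $W$ the two
sides above would be equal.

The next proof uses the dimension count for general subrepresentations of
quivers \cite{Sch}; compare its use in \cite{Rei}.

\begin{lemma}\label{generic}
Let $\alpha<\lambda<\beta$. There is $\delta>0$ such that every
$d\in\Z^{n+1}$ with $N\ge1$ and $|d_i/N-\lambda/n|<\delta$ for all $i$ is the
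dimension vector of an irreducible tuple with scalar sum.
\end{lemma}

{\bf Proof.} Put $c=\lambda/n$ and $t_i=d_i/N$. Since $nc(1-c)>1$, we can
choose $0<\delta<\min(c,1-c)$ with $nc(1-c)-2n\delta>1$.

Let $\dim W=m$, $0<m<N$. The set of $V_i\in\Gr(d_i,\C^N)$ with
$\dim(V_i\cap W)=m_i$, if non-empty, has complex codimension
$m_i(N-m-d_i+m_i)$. The subspace $W$ ranges over a variety of dimension
$m(N-m)$. Hence, for $(V_i)$ outside finitely many proper subvarieties of
$X_d$, every $W$ satisfies
$$
\sum_i m_i(N-m-d_i+m_i)\le m(N-m).
$$
Put $\theta=m/N$, $s_i=m_i/m$, $u_i=(d_i-m_i)/(N-m)$ and
$z_i=s_i-u_i\in[-1,1]$. Then $s_i=t_i+(1-\theta)z_i$ and
$u_i=t_i-\theta z_i$, so
\begin{align*}
1&\ge\sum_i s_i(1-u_i)\\
&=\sum_i\Big(t_i(1-t_i)+\big(\theta t_i+(1-\theta)(1-t_i)\big)z_i
+\theta(1-\theta)z_i^2\Big)\\
&\ge nc(1-c)-2n\delta+\big(\theta c+(1-\theta)(1-c)\big)\sum_i z_i .
\end{align*}
Therefore $\sum z_i<0$, that is, $\sum s_i<\sum t_i$. So $(V_i)$ is stable.
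\qed

\medskip

For fixed $\lambda$ and $\varepsilon>0$, let $A_\varepsilon$ be the universal
$C^*$-algebra of projections $p_1,\dots,p_n$ with
$\|\sum p_i-\lambda1\|\le\varepsilon$. The inductive limit of these algebras
as $\varepsilon\to0$ is $\pnl$.

\begin{prop}\label{linear}
Let $\lambda\in[\alpha,\beta]$ and $\varepsilon>0$.

a) The dimension vectors of finite-dimensional representations of
$A_\varepsilon$ generate the group $\Z^{n+1}$.

b) For every projection $e\in M_r(A_\varepsilon)$ there are integers
$a_0,\dots,a_n$ such that
$\rank\pi(e)=a_0N+\sum_i a_i\rank\pi(p_i)$
for all $N$ and all unital representations $\pi:A_\varepsilon\to M_N$.
\end{prop}

{\bf Proof.} a) Let $S$ be the semigroup of these dimension vectors. Apply
Lemma \ref{generic} to a point of $(\alpha,\beta)$ within $\varepsilon/2$ of
$\lambda$, taking $\delta<\varepsilon/(2n)$. It shows that $S$ contains all
integer points of a non-empty open cone. These points generate $\Z^{n+1}$.

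b) We use Kirwan's theorem (\cite{Kir}, see also \cite{LMTW}): for a
Hamiltonian action of a compact connected Lie group on a compact connected
symplectic manifold, the moment map has connected fibres, and its image meets
the positive Weyl chamber in a convex set.

The map $(P_i)\mapsto\sum P_i$ is a moment map for the action of $U(N)$ on
$X_d$. Let $\sigma:X_d\to\mathbb R^N$ send a tuple to the decreasingly ordered
eigenvalues of its sum. Then $\sigma(X_d)$ is convex. Each fibre of $\sigma$
is the $U(N)$-saturation of a fibre of the moment map, so it is connected. As
$X_d$ is compact, the preimage of a closed connected subset of $\sigma(X_d)$
is connected. In particular
$\sigma^{-1}([\lambda-\varepsilon,\lambda+\varepsilon]^N)$ is connected. This
is the space of representations of $A_\varepsilon$ with dimension vector $d$.

Since $\rank\pi(e)$ is continuous in $\pi$, it depends only on $d\in S$.
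Taking direct sums we see that it is additive on $S$. So it extends to a
homomorphism from $S-S=\Z^{n+1}$ to $\Z$. \qed

\subsection{Coxeter transformations}

We now use the Coxeter functor of \cite{KRS}, which goes back to \cite{BGP},
for tuples whose sum need not be scalar. Let $D\subset B(H)$ be a
$C^*$-algebra. Call a tuple $q=(q_i)$ in $D$ {\it small} if
$\|\sum q_i\|<\beta$. Denote by $E_1,\dots,E_n$ the diagonal matrix units of
$M_n(D)$.

Let $g\in M_n(D)$ be a projection such that the non-zero spectra of all
$E_igE_i$ lie in $[1/b',1/a']$, where $0<a'\le b'$. The same then holds for
$gE_ig$. So the range projection $q_i[g]$ of $gE_ig$ is obtained from $gE_ig$
by applying the function $\min(1,b't)$. It belongs to $gM_n(D)g$ and lies
between $a'gE_ig$ and $b'gE_ig$. Thus
\begin{equation}\label{bounds}
a'g\le\sum_i q_i[g]\le b'g .
\end{equation}
The kernel of $q_i[g]$ in the range of $g$ consists of the vectors $x$ with
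$x_i=0$.

If $(p_i)$ is a tuple in $D$, $c_i\in[0,1]$ and
$h=\sum c_i^2p_i\ge\gamma>\alpha$, then
\begin{equation}\label{defg}
g=\big(\delta_{ij}p_i-c_ic_j\,p_ih^{-1}p_j\big)_{i,j=1}^n
\end{equation}
is the projection onto $\{x\in H^n: x_i\in p_iH,\ \sum c_ix_i=0\}$. Its
diagonal entries lie between $(1-1/\gamma)p_i$ and $p_i$. Since
$1-1/\gamma>1/\beta$, the tuple $q[g]$ is small.

For a small tuple $q$, take $p_i=1-q_i$ and $c_i=1$ in (\ref{defg}). The tuple
$q'=q[g]$ in $D'=gM_n(D)g$ is the {\it Coxeter transform} of $q$. If
$0\le a\le\sum q_i\le b<\beta$, then the diagonal entries of $g$ lie between
$p_i/\varphi(b)$ and $p_i/\varphi(a)$. So (\ref{bounds}) gives
\begin{equation}\label{phi}
\varphi(a)g\le\sum_i q_i'\le\varphi(b)g .
\end{equation}
The function $\varphi$ increases on $[0,\beta]$, and
$\varphi(x)-x=\frac{(x-\alpha)(x-\beta)}{n-1-x}$. Hence
$\varphi^k(x)\to\alpha$ for $0\le x<\beta$.

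The polar decomposition of $gE_i$ shows that $q_i'$ is equivalent to $p_i$.
Also $\diag(p_i)-g$ is the range projection of the isometric column
$(p_ih^{-1/2})_i$. So in $K_0(D)$
\begin{equation}\label{K}
[q_i']=[1]-[q_i],\qquad [g]=(n-1)[1]-\sum_i[q_i].
\end{equation}

After $k$ transformations we get a tuple $q^{(k)}$ in
$D^{(k)}=g_kM_{n^k}(D)g_k$, where $g_k=g_k(q)$ is a projection. By induction,
the range of $g_k$ consists of the arrays $(x_{i_k\dots i_1})$ of vectors of
$H$ such that
\begin{itemize}
\item[(i)] the sum over any one index is zero;
\item[(ii)] an entry with two equal adjacent indices is zero;
\item[(iii)] $q_{i_1}x_{i_k\dots i_1}=0$.
\end{itemize}
In this space, the kernel of $q_i^{(k)}$ consists of the arrays whose entries
with $i_k=i$ vanish.

Let $W_k$ be the space of scalar arrays satisfying (i) and (ii). It carries
the $k$-th transform $(w_{k,i})_i$ of the zero tuple in $\C$. By (\ref{phi}),
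$$
\sum_iw_{k,i}=\nu_k:=\varphi^k(0),\qquad 1<\nu_k<\alpha\quad(k\ge1).
$$
For every small $q$ we can regard $g_k(q)$ as an element of $B(W_k)\otimes D$.

Reversing the order of the indices is a unitary operator on $W_k$. It carries
$(w_{k,i})_i$ to a tuple $(r_{k,i})_i$ with sum $\nu_k$, and the kernel of
$r_{k,i}$ consists of the arrays whose entries with $i_1=i$ vanish. Thus (iii)
says that $g_k(q)$ is the projection onto the kernel of
$$
\Delta_k(q)=\sum_i r_{k,i}\otimes q_i\in B(W_k)\otimes D .
$$

Part a) of the next lemma is similar in spirit to the estimates used by Vaes
and Vergnioux \cite{VV} to construct boundaries of quantum groups.

\begin{lemma}\label{est}
Let $\|\sum q_i\|\le b<\beta$ and $k\ge1$. Then

a) $\|q_i^{(k)}-(w_{k,i}\otimes1)g_k\|^2\le\varphi^k(b)-\varphi^k(0)$;

b) the spectrum of $\Delta_k(q)$ is contained in $\{0\}\cup[1-b/\beta,n]$.
\end{lemma}

{\bf Proof.} a) Write $w_i=w_{k,i}\otimes1$. The description of the kernels
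gives $w_i(g_k-q_i^{(k)})=0$. So $y_i=q_i^{(k)}-w_ig_k$ equals
$(1-w_i)q_i^{(k)}$, and $y_i^*y_i=q_i^{(k)}-g_kw_ig_k$. By (\ref{phi}),
$\sum y_i^*y_i\le(\varphi^k(b)-\nu_k)g_k$.

b) Write $r_i=r_{k,i}$ and $\nu=\nu_k$. The matrix $(r_ir_j)$ has norm
$\|\sum r_i\|=\nu$ and is supported on $\diag(r_i)$. So
$(\nu\delta_{ij}r_i-r_ir_j)$ is positive, and we can write it as
$(C_i^*C_j)$. In particular $C_i^*C_i=(\nu-1)r_i$.

Let $\xi_i$ be in the range of $r_i\otimes q_i$, and put
$\eta_i=(C_i\otimes1)\xi_i$. Since $\eta_i$ is in the range of
$1\otimes q_i$,
$$
\Big\|\sum\eta_i\Big\|^2\le b\sum\|\eta_i\|^2=b(\nu-1)\sum\|\xi_i\|^2 .
$$
Therefore
$$
\Big\|\sum\xi_i\Big\|^2=\nu\sum\|\xi_i\|^2-\Big\|\sum\eta_i\Big\|^2
\ge\nu\big(1-b(1-1/\nu)\big)\sum\|\xi_i\|^2 .
$$
The constant is at least $1-b/\beta$, because $\nu>1$ and
$1-1/\nu<1/\beta$. So the operator $R:(\xi_i)\mapsto\sum\xi_i$ on the direct
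sum of these ranges satisfies $R^*R\ge1-b/\beta$. Finally,
$RR^*=\Delta_k(q)\le n$. \qed

\begin{prop}\label{homotopy}
Let $q(t)$, $0\le t\le1$, be a norm-continuous path of small tuples in $D$.
Then there are unitaries $u_k\in B(W_k)\otimes D$ such that
$u_kg_k(q(1))u_k^*=g_k(q(0))$ and
$$
\lim_{k\to\infty}\|u_k\,q(1)_i^{(k)}u_k^*-q(0)_i^{(k)}\|=0,\qquad
i=1,\dots,n .
$$
\end{prop}

{\bf Proof.} Let $b=\max_t\|\sum q_i(t)\|<\beta$. By Lemma \ref{est} b),
$g_k(q(t))=f(\Delta_k(q(t)))$ for one continuous function $f$ on $[0,n]$,
independent of $k$ and $t$. Moreover,
$$
\|\Delta_k(q(t))-\Delta_k(q(s))\|\le\sum_i\|q_i(t)-q_i(s)\| .
$$
Hence there is a partition $0=t_0<\dots<t_l=1$, {\it independent of $k$}, such
that the projections $g_{k,j}=g_k(q(t_j))$ satisfy
$\|g_{k,j}-g_{k,j-1}\|\le1/2$. Put
$$
z_{k,j}=g_{k,j-1}g_{k,j}+(1-g_{k,j-1})(1-g_{k,j}).
$$
Then $z_{k,j}^*z_{k,j}=z_{k,j}z_{k,j}^*=1-(g_{k,j}-g_{k,j-1})^2\ge3/4$, and
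the unitary $u_{k,j}=z_{k,j}|z_{k,j}|^{-1}$ conjugates $g_{k,j}$ to
$g_{k,j-1}$. Let $u_k=u_{k,1}\cdots u_{k,l}$.

Since $\varphi^k(b)-\varphi^k(0)\to0$, Lemma \ref{est} a) and its adjoint give
$\|[w_{k,i}\otimes1,g_{k,j}]\|\to0$. As $l$ is fixed, it follows that
$\|[w_{k,i}\otimes1,u_k]\|\to0$. So, with errors tending to zero in norm,
$$
u_kq(1)_i^{(k)}u_k^*\approx u_k(w_{k,i}\otimes1)g_{k,l}u_k^*
\approx(w_{k,i}\otimes1)g_{k,0}\approx q(0)_i^{(k)} .
$$
\qed

\section{The $C^*$-algebras $\pnl$}

\subsection{Change of the parameter}

The substitution $p_i\mapsto1-p_i$ gives $\pnl\cong P_{n,n-\lambda}$. We need
the second reflection of \cite{KRS} in the form of a Morita equivalence.

\begin{lemma}\label{morita}
Let $\lambda\in\Sigma_n$, $\lambda>1$ and $\lambda'=\lambda/(\lambda-1)$. The
projection $g=(\delta_{ij}p_i-\lambda^{-1}p_ip_j)$ is full in $M_n(\pnl)$.
There is an isomorphism $P_{n,\lambda'}\to gM_n(\pnl)g$ which sends the $i$-th
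generator to $\lambda'gE_ig$.
\end{lemma}

{\bf Proof.} Let $B$ be the universal $C^*$-algebra of projections
$f,f_1,\dots,f_n$ with $\sum f_i=1$ and $f_iff_i=\lambda^{-1}f_i$. The last
relation shows that $f$ is full. The elements $\lambda ff_if$ are projections
with sum $\lambda f$, and they generate $fBf$. So they define an epimorphism
$\sigma:\pnl\to fBf$.

Let $p=\diag(p_i)$ and let $v$ be the isometric column
$(\lambda^{-1/2}p_i)_i$. Define $\rho:B\to pM_n(\pnl)p$ by $\rho(f_i)=E_ip$
and $\rho(f)=vv^*$. Then $\rho\sigma(x)=vxv^*$, as one checks on generators.
Hence $\sigma$ is an isomorphism and $\rho$ is injective on $fBf$. As $f$ is
full, $\rho$ is injective. Its image contains all $E_ivxv^*E_j$, so it is
surjective. Note that $p\ge vv^*$ is full.

The projection $1-f$ satisfies the same relations as $f$, with $\lambda'$ in
place of $\lambda$, and this gives another presentation of $B$. By what has
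been proved, $1-f$ is full and $(1-f)B(1-f)\cong P_{n,\lambda'}$, with
generators $\lambda'(1-f)f_i(1-f)$. Now apply $\rho$, which maps $1-f$ to $g$.
\qed

\medskip

Applying the lemma to $n-\lambda$, we see that for $\lambda\in\Sigma_n$,
$\lambda<\beta$, the Coxeter transform of the generating tuple gives an
isomorphism $P_{n,\varphi(\lambda)}\cong(\pnl)'$. By (\ref{K}) the
transformation multiplies dimensions of representations by $n-1-\lambda$, and
this factor exceeds $1$ for $\lambda<\alpha$. Since $P_{n,0}=\C$ and
$P_{n,1}=\C^n$, we recover the following fact from \cite{KRS}:
\begin{equation}\label{discrete}
P_{n,\varphi^k(0)}\cong M_{N_k},\qquad
P_{n,\varphi^k(1)}\cong\C^n\otimes M_{N_k'},
\end{equation}
where both sequences $N_k$ and $N_k'$ are strictly increasing.

\subsection{Classification}

A trace $\tau$ on a $C^*$-algebra $B$ is called an {\it MF-trace} if there are
a unital $*$-homomorphism $b\mapsto[(b_k)]$ from $B$ to some
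$\prod M_{m_k}/\bigoplus M_{m_k}$ and a free ultrafilter $\omega$ such that
$\tau(b)=\lim_\omega\tr(b_k)$. Here $\tr$ is the normalized trace.
Isomorphisms preserve this class of traces. Put
$$
K_{n,\lambda}=\{(\tau(p_1),\dots,\tau(p_n)):
\tau\text{ is an MF-trace on }\pnl\}.
$$
The {\it centroid} of a non-empty compact convex set is its barycentre with
respect to Lebesgue measure on its affine hull.

\begin{lemma}\label{body}
Let $\lambda\in[\alpha,\beta]$.

a) $K_{n,\lambda}$ is a non-empty compact convex set with centroid
$(\lambda/n,\dots,\lambda/n)$. If $\alpha<\lambda<\beta$, its dimension is
$n-1$.

b) For every projection $e\in\pnl$ there are integers $a_0,\dots,a_n$ such
that $\tau(e)=a_0+\sum a_i\tau(p_i)$ for all MF-traces $\tau$.
\end{lemma}

{\bf Proof.} Projections in $\prod M_{m_k}/\bigoplus M_{m_k}$ lift to
projections. So homomorphisms of $\pnl$ to such algebras are given by
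sequences of matrix tuples $(P_{k,i})_i$ with
$\|\sum_iP_{k,i}-\lambda1\|\to0$. The set $K_{n,\lambda}$ consists of all
limits of $(\tr P_{k,i})_i$ along such sequences.

a) This set is closed by a diagonal argument. It is convex, as one sees by
taking direct sums with suitable multiplicities. It is invariant under
permutations of coordinates and lies in the hyperplane $\sum t_i=\lambda$. By
Lemma \ref{generic} it contains $(\lambda/n,\dots,\lambda/n)$, and for
$\alpha<\lambda<\beta$ it contains a neighbourhood of this point in the
hyperplane. The centroid is fixed by all permutations, so it is this point.

b) For some $\varepsilon>0$, $e$ lifts to a projection
$\tilde e\in A_\varepsilon$. Take the integers given for $\tilde e$ by
Proposition \ref{linear} b). If $\tau$ is an MF-trace, the corresponding
tuples define representations $\pi_k$ of $A_\varepsilon$ for all large $k$,
and
$$
\tau(e)=\lim_\omega\tr\pi_k(\tilde e)
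=\lim_\omega\Big(a_0+\sum_i a_i\tr P_{k,i}\Big)=a_0+\sum_i a_i\tau(p_i).
$$
\qed

\begin{theorem}\label{class}
Let $n\ge5$ and $\lambda,\mu\in\Sigma_n$. Then $\pnl\cong P_{n,\mu}$ if and
only if $\mu=\lambda$ or $\mu=n-\lambda$. Moreover, if
$\lambda\in[\alpha_n,\beta_n]$, then $\pnl$ is not isomorphic to any
$P_{m,\mu}$ with $m\ge5$, $m\ne n$.
\end{theorem}

{\bf Proof.} Only necessity has to be proved. For
$\lambda\in[\alpha_n,\beta_n]$ the algebra $\pnl$ is infinite-dimensional.
Indeed, if $\lambda$ is irrational, it has no finite-dimensional
representations. If $\lambda$ is rational, it has irreducible representations
of arbitrarily large dimension by Lemma \ref{generic}. The algebras
(\ref{discrete}) are finite-dimensional and pairwise non-isomorphic. So it
remains to consider an isomorphism
$$
\Theta:\pnl\to P_{m,\mu},\qquad
\lambda\in[\alpha_n,\beta_n],\quad\mu\in[\alpha_m,\beta_m].
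$$

Let $q_1,\dots,q_m$ be the generators of $P_{m,\mu}$. By Lemma \ref{body} b),
the rule $(\tau(q_j))_j\mapsto(\tau(\Theta(p_i)))_i$ is a well-defined map
$K_{m,\mu}\to K_{n,\lambda}$, and it is the restriction of an affine map with
integer coefficients. Its inverse is obtained in the same way from
$\Theta^{-1}$. An affine bijection preserves dimensions and centroids. Hence
\begin{equation}\label{inv}
\dim K_{n,\lambda}=\dim K_{m,\mu},\qquad
\Z+\frac\lambda n\Z=\Z+\frac\mu m\Z .
\end{equation}

{\it Suppose that $\lambda$ is irrational.} Then (\ref{inv}) gives
$\mu/m\in\pm\lambda/n+\Z$. Both $\mu/m$ and $\lambda/n$ lie in $(0,1)$, so
$\mu/m$ equals $\lambda/n$ or $1-\lambda/n$. If $n<m$, then
$$
\frac\mu m\Big(1-\frac\mu m\Big)=\frac\lambda n\Big(1-\frac\lambda n\Big)
\ge\frac1n>\frac1m .
$$
So $\alpha_m<\mu<\beta_m$ and $\dim K_{m,\mu}=m-1>\dim K_{n,\lambda}$,
contrary to (\ref{inv}). By symmetry $m=n$, and $\mu\in\{\lambda,n-\lambda\}$.

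{\it Suppose that $\lambda$ is rational.} Then so is $\mu$. Both are interior
points of their segments, and (\ref{inv}) gives $m=n$. Consider the space of
irreducible representations $\pnl\to M_N$ with the topology of pointwise
convergence. It is the disjoint union of the open and closed subsets $Y_d$,
$\sum d_i=\lambda N$, where $Y_d$ consists of the irreducible tuples in $X_d$
with sum $\lambda1$.

Regard $(P_i)\mapsto\sum P_i$ as a map from $X_d$ to the affine space of
Hermitian matrices of trace $\lambda N$. The image of its differential
consists of the sums $\sum[Z_i,P_i]$ with $Z_i^*=-Z_i$. A traceless Hermitian
matrix orthogonal to this image commutes with all $P_i$. So the map is a
submersion on the open set of irreducible tuples. Hence a non-empty $Y_d$ is a
manifold of real dimension $2\sum d_i(N-d_i)-(N^2-1)$, and
$$
\frac{\dim Y_d+N^2-1}{2N^2}=\sum_i\frac{d_i}N\Big(1-\frac{d_i}N\Big)
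\le\frac{\lambda(n-\lambda)}n .
$$
Equality holds when all $d_i$ are equal, and this case occurs by Lemma
\ref{generic}. The maximum of the left-hand side, over all $N$ and all
components, is an invariant of the $C^*$-algebra. Thus
$\lambda(n-\lambda)=\mu(n-\mu)$, that is, $\mu\in\{\lambda,n-\lambda\}$. \qed

\subsection{The end points}

In this subsection $P=P_{n,\alpha}$, and $q=(q_i)$ is its generating tuple.
Since $\varphi(\alpha)=\alpha$, Lemma \ref{morita} gives an isomorphism
$\theta_1:P\to P'$ with $\theta_1(q_i)=q_i'$. Iterating, we get isomorphisms
$$
\theta_k=(\mathrm{id}\otimes\theta_1)\circ\theta_{k-1}:P\to P^{(k)},\qquad
\theta_k(q_i)=q_i^{(k)} .
$$

\begin{lemma}\label{deform}
The tuple $q'$ is connected, by a path of small tuples in $P'$, to a tuple
contained in a finite-dimensional unital $C^*$-subalgebra $F\subset P'$. The
class in $K_0(P)$ of each minimal projection of $F$ is one of
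\begin{equation}\label{list}
[1]-[q_1],\quad[1]-[q_2],\quad[q_3],\ \dots,\ [q_n],\quad
[1]-\sum_{j\ge3}[q_j].
\end{equation}
\end{lemma}

{\bf Proof.} We deform the data in (\ref{defg}), starting from $p_i=1-q_i$ and
$c_i=1$, so that $h\ge\beta-2>\alpha$ at all times. First let $c_1$ and $c_2$
decrease to $0$. During this stage $h\ge\beta-p_1-p_2\ge\beta-2$.

Next we make $q_3,\dots,q_n$ orthogonal. Let $R$ be the row
$(q_3,\dots,q_n)$, and put $G=R^*R$ and $I=\diag(q_3,\dots,q_n)$. We have
$\|G\|=\|RR^*\|\le\alpha$. So $\alpha I-G$ is a positive $(n-2)\times(n-2)$
matrix with diagonal $(\alpha-1)I$. Such a matrix is at most $n-2$ times its
diagonal. Hence
$$
G\ge\big(\alpha-(n-2)(\alpha-1)\big)I=\alpha\Big(1-\frac{n-2}\beta\Big)I .
$$
As $\beta>n-2$, the matrix $G$ is invertible in $IM_{n-2}(P)I$. For
$0\le t\le1$ put
$$
G_t=(1-t)G+tI,\qquad R_t=RG^{-1/2}G_t^{1/2}=(v_3(t),\dots,v_n(t)).
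$$
Then $R_t^*R_t=G_t$, so $v_j(t)^*v_j(t)=q_j$. Thus $q_j(t)=v_j(t)v_j(t)^*$ is
a projection equivalent to $q_j$, and $q_j(0)=q_j$. Also
$\|\sum_{j\ge3}q_j(t)\|=\|G_t\|\le\alpha$. Replace $p_j$ by $1-q_j(t)$ for
$j\ge3$. Then $h\ge n-2-\alpha=\beta-2$, as required. Since $G_1=I$, the
projections $q_3(1),\dots,q_n(1)$ are mutually orthogonal. Let $C$ be the
finite-dimensional commutative algebra generated by them and by $1$.

The two stages give a continuous path of projections $g(s)\in M_n(P)$,
$0\le s\le1$, with $g(0)=1_{P'}$. The tuples $q[g(s)]$ are small and depend
continuously on $s$. At the end $g(1)=p_1\oplus p_2\oplus\hat g$ with
$\hat g\in M_{n-2}(C)$. So $q[g(1)]$ lies in
$$
F_0=\C p_1\oplus\C p_2\oplus\hat gM_{n-2}(C)\hat g .
$$
The classes of the minimal projections of $F_0$ are among (\ref{list}). Choose
a continuous path of unitaries $U(s)\in M_n(P)$ with $U(0)=1$ and
$U(s)g(s)U(s)^*=g(0)$. The path $U(s)q[g(s)]U(s)^*$ and the algebra
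$F=U(1)F_0U(1)^*$ have the stated properties. \qed

\begin{theorem}\label{AF}
For $n\ge5$, the algebra $P=P_{n,\alpha_n}\cong P_{n,\beta_n}$ is a simple
infinite-dimensional AF-algebra with a unique trace. The group $K_0(P)$ is
free abelian with basis $[1],[q_1],\dots,[q_n]$. A non-zero element
$a_0[1]+\sum a_i[q_i]$ is positive if and only if
$$
\beta_na_0+a_1+\dots+a_n>0 .
$$
\end{theorem}

{\bf Proof.} {\it The AF property.} Let $y$ be the tuple in $F$ given by Lemma
\ref{deform}. Then $y^{(k)}$ lies in the finite-dimensional algebra
$F_k=g_k(y)(B(W_k)\otimes F)g_k(y)$. Proposition \ref{homotopy}, with $D=P'$,
gives unitaries $u_k$ such that
$$
u_kF_ku_k^*\subset P^{(k+1)},\qquad
\|u_ky_i^{(k)}u_k^*-q_i^{(k+1)}\|\to0 .
$$
So the finite-dimensional unital subalgebras
$B_k=\theta_{k+1}^{-1}(u_kF_ku_k^*)$ of $P$ satisfy
$\operatorname{dist}(q_i,B_k)\to0$. Since the $q_i$ generate $P$, we get
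$\operatorname{dist}(x,B_k)\to0$ for every $x\in P$. By Bratteli's local
characterization \cite[Theorem 2.2]{Bra}, $P$ is an AF-algebra. It is
infinite-dimensional because $\alpha$ is irrational.

{\it The group $K_0$.} As $P'$ is a full corner of $M_n(P)$, the map
$\theta_1$ induces an automorphism $T$ of $K_0(P)$, and $\theta_k$ induces
$T^k$. Let $L$ be the subgroup generated by $[1]$ and the $[q_i]$. By
(\ref{K}) we have $TL\subset L$, $[1]=\sum T[q_i]-T[1]$ and
$[q_i]=[1]-T[q_i]$. So $TL=L$.

A non-zero projection $e\in M_r(P)$ is equivalent, for large $k$, to a
non-zero projection in $M_r(B_k)$. Therefore
\begin{equation}\label{sum}
T^{k+1}[e]\ \text{ is a non-empty sum of elements of the list (\ref{list})}.
\end{equation}
In particular $[e]\in L$, so $K_0(P)=L$. If $a_0[1]+\sum a_i[q_i]=0$ in
$K_0(P)$, then the same equality holds in $K_0(A_\varepsilon)$ for some
$\varepsilon>0$. By Proposition \ref{linear} a), all $a_i$ vanish.

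{\it The trace.} Every non-zero unital AF-algebra has a trace. A trace on a
full corner of $M_n(P)$ extends to a positive tracial functional on $M_n(P)$.
Hence, by (\ref{K}), every trace $\tau$ on $P$ has the form
$$
\tau=\frac1{\beta-1}(\Tr\otimes\tau')\circ\theta_1
$$
for some trace $\tau'$ on $P$, where $\Tr$ is the non-normalized trace. It
follows that
$$
\tau(q_i)-\frac1\beta=-\frac1{\beta-1}\Big(\tau'(q_i)-\frac1\beta\Big).
$$
Take the supremum of the absolute values over all traces. As $\beta-1>1$, we
get $\tau(q_i)=1/\beta$ for every $\tau$. Thus all traces agree on $K_0(P)$.
Since projections span a dense subspace of $P$, the trace $\tau$ is unique.
Consequently $\tau\circ T=(\beta-1)\tau$ on $K_0(P)$.

{\it Simplicity and order.} The values of $\tau$ on (\ref{list}) are
$1-1/\beta$, $1/\beta$ and $1-(n-2)/\beta$, all positive. By (\ref{sum}),
$\tau(e)>0$ for every non-zero projection $e$. If $J$ is a proper closed
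ideal, then $P/J$ has a trace, so $\tau$ vanishes on $J$. Then $J$ is an
AF-algebra without non-zero projections, that is, $J=0$.

Finally, in the dimension group of a simple unital AF-algebra, a non-zero
element is positive if and only if all traces are strictly positive on it
\cite[Chapter 4]{Eff}. \qed

\subsection{Nuclearity, exactness and simplicity}

Exactness passes to subalgebras and quotients, and $C^*(\mathbb F_2)$ is not
exact (Kirchberg, Wassermann; see \cite{BO}). Exactness and simplicity are
invariant under Morita equivalence. The reduction to five projections below
follows \cite{KRS}, and Coxeter functors were used in \cite{Sh} to propagate
non-nuclearity. The chain of blocks that we construct is a variation on the
sewing construction of \cite{KRS}.

\begin{theorem}\label{inter}
If $n\ge5$ and $\alpha_n<\lambda<\beta_n$, then $\pnl$ is neither exact nor
simple.
\end{theorem}

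{\bf Proof.} We may assume $\lambda\le n/2$. Put $\psi(x)=n-x/(x-1)$. For
$\alpha<x<2$ we have $x<\psi(x)<n-2$, and $\psi$ has no fixed point in
$(\alpha,2]$. So some iterate $\psi^k(\lambda)$, $k\ge0$, lies in $[2,n-2]$.
By Lemma \ref{morita} we may assume that $\lambda\in[2,n-2]$. Choose an integer
$0\le j\le n-5$ with $\lambda-j\in[2,3]$. Sending $j$ generators to $1$ and
$n-5-j$ generators to $0$, we map $\pnl$ onto $P_{5,\lambda-j}$. Thus it is
enough to treat $n=5$ and $\lambda\in[2,3]$.

Call operators $(a,b,s)$ on a Hilbert space an {\it admissible triple} if
$0\le a,b\le2$, $s$ is a projection and $a+b+s=\lambda1$. Any $a$ with
$0\le a\le2$ can be completed to a commuting admissible triple. Indeed, take
the spectral projection $s=\chi_{[0,1]}(a)$; then $b=\lambda-a-s$ lies between
$\lambda-2$ and $\lambda-1$. In the same way one can start from $b$.

Let $(a_0,b_0,s_0)$ be any admissible triple. Using such completions
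successively in both directions, we find commuting admissible triples
$(a_k,b_k,s_k)$, $k\in\Z\setminus\{0\}$, such that
$$
a_{2k+1}=2-a_{2k},\qquad b_{2k}=2-b_{2k-1}\qquad(k\in\Z).
$$
For $0\le c\le2$, the operator $c\oplus(2-c)$ is the sum of the two
projections
$$
\frac12\begin{pmatrix}c&\pm\sqrt{c(2-c)}\\ \pm\sqrt{c(2-c)}&2-c\end{pmatrix}.
$$
So there is a representation $\pi$ of $P_{5,\lambda}$ with
$$
\pi(p_1+p_2)=\bigoplus_k a_k,\qquad \pi(p_3+p_4)=\bigoplus_k b_k,\qquad
\pi(p_5)=\bigoplus_k s_k .
$$
Restriction to the summand $k=0$ maps the subalgebra $C^*(1,p_1+p_2,p_5)$ onto
$C^*(1,a_0,s_0)$.

We may take for $s_0$ any projection and put $a_0=\lambda-2+x$,
$b_0=2-x-s_0$, where $0\le x\le1$ is arbitrary. Represent $C^*(\mathbb F_2)$
faithfully and write its generators as $e^{2\pi iy}$ and $e^{2\pi iz}$, with
operators $0\le y,z\le1$. Let
$$
x=\frac13\begin{pmatrix}1+y&1\\1&1+z\end{pmatrix},\qquad
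s_0=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
$$
Then $C^*(1,a_0,s_0)=M_2(C^*(1,y,z))$ contains a copy of $C^*(\mathbb F_2)$.
Hence $P_{5,\lambda}$ is not exact.

This representation also shows that $[p_1+p_2,p_5]\ne0$. The representation
obtained from $x=s_0=0$ annihilates this commutator. So $P_{5,\lambda}$ is not
simple. \qed

\medskip

Theorems \ref{AF} and \ref{inter}, together with (\ref{discrete}), cover all
of $\Sigma_n$.

\begin{cor}
For $n\ge5$ and $\lambda\in\Sigma_n$ the following are equivalent:

a) $\pnl$ is exact;

b) $\pnl$ is nuclear;

c) $\pnl$ is an AF-algebra;

d) $\lambda\notin(\alpha_n,\beta_n)$.

\noindent The algebra $\pnl$ is simple if and only if $\lambda$ or $n-\lambda$
belongs to $\{\alpha_n\}\cup\{\varphi^k(0):k\ge0\}$.
\end{cor}

\subsection{Concluding remarks}

1) Factors. Shulman \cite{Sh} asked which scalars are sums of $n$ projections
in a II$_1$-factor. The GNS representation of the trace in Theorem \ref{AF}
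generates the hyperfinite II$_1$-factor $\mathcal R$. This supplies the two
values missing from Ozawa's theorem. The values outside the segment are
realized in matrix algebras by (\ref{discrete}), and $\mathcal R$ embeds
unitally in every II$_1$-factor. So in every II$_1$-factor the answer is the
whole of $\Sigma_n$.

\medskip

2) Morita equivalence. By Lemma \ref{morita}, the algebras $\pnl$ with
$\lambda\in[\alpha_n,\beta_n]$ are Morita equivalent along the orbits of the
group generated by $\lambda\mapsto n-\lambda$ and
$\lambda\mapsto\lambda/(\lambda-1)$. We do not know whether different orbits
always give inequivalent algebras.

\end{document}
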